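# Uncrossing the singularities of Sobolev maps on arbitrary domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Detaille proved that maps which are smooth outside an embedded submanifold of codimension $\lfloor sp\rfloor+1$ are dense in $W^{s,p}(Q^m;N)$, where $Q^m$ is a cube. He asked whether this holds on every smooth domain. We show that it holds for all bounded Lipschitz domains in $\mathbb R^m$ and all closed targets if and only if $sp<2$ or $sp\ge m-2$. For each domain and target, we characterize the closure of this class topologically. On the cube, we show that the singular set can be taken to be a trivial link of spheres in the interior.

## 1. Introduction

Throughout, $N\subset\mathbb R^\nu$ is a compact connected smooth manifold without boundary, and $\Omega\subset\mathbb R^m$ is a bounded connected Lipschitz open set. We assume $0<s<\infty$, $1\le p<\infty$ and $sp<m$, and put
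$$\ell=\lfloor sp\rfloor,\qquad d=m-\ell-1 .$$
Submanifolds are smooth, embedded and without boundary. A submanifold is *proper* if it is closed as a subset. We write $\Delta_S=\min\{1,\operatorname{dist}(\cdot,S)\}$.

Let $\mathcal R(\Omega;N)$ be the set of maps $u$ for which there is a proper $d$-dimensional submanifold $S\subset\mathbb R^m$ such that $u$ is smooth off $S$ in a neighbourhood of $\overline\Omega$ and
$$|D^ju|\le C_j\,\Delta_S^{-j}\qquad(j\ge1)\tag{1}$$
on $\Omega\setminus S$. This is the uncrossed class $\mathscr R^{\rm uncr}_d$ of [8].

### Previous results

If crossings are allowed, density is due to Bethuel [2] for $s=1$, Brezis and Mironescu [6] for $s<1$, Bousquet, Ponce and Van Schaftingen [3] for integer $s$, and Detaille [7] in general. Call $u\in W^{s,p}(\Omega;N)$ *rigid* if it is smooth and satisfies (1) outside the $d$-skeleton of some axis-parallel cubical grid. We use the following form of their theorem, obtained in [7] and stated in [8, §1].

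**Theorem 0.** *Rigid maps are dense in $W^{s,p}(\Omega;N)$.*

The best results I know for the uncrossed class are Detaille's.

* $\mathcal R(Q^m;N)$ is dense for every $N$, where $Q^m=(-1,1)^m$ [8, Theorem 1.4].
* On general domains, $\mathcal R(\Omega;N)$ is dense if $N$ admits a singular projection whose singular set is a submanifold of codimension $\ell+1$ [8, Theorem 2.4]. This forces $N$ to be $(\ell-1)$-connected.

The extreme cases $\ell=0$ and $\ell=m-1$ follow from [6] and Theorem 0. General domains are the subject of Open Problem 3.5 in [8]. The later work [4] treats, for integer $s$, the different question of removing the singular set or lowering its dimension.

### New results

**Theorem 1.** *Fix $m,s,p$. The class $\mathcal R(\Omega;N)$ is dense in $W^{s,p}(\Omega;N)$ for all $\Omega\subset\mathbb R^m$ and all $N$ if and only if $sp<2$ or $sp\ge m-2$.*

In particular, density always holds when $m\le4$, and it can fail for $W^{1,2}$ when $m=5$.

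To treat an individual domain, fix a finite CW complex $X$ and a homotopy equivalence $\iota:X\to\Omega$. Every $u\in W^{s,p}(\Omega;N)$, and every continuous map $\Omega\setminus S\to N$ with $S$ as above, has a *type* $\mathfrak t\in[X^{\ell-1},N]$. It is the homotopy class of the restriction to a generic copy of the skeleton $X^{\ell-1}$ (see §2). Let $\mathcal E\subset[X^{\ell-1},N]$ be the set of classes that extend to $X^\ell$.

**Theorem 2.**

1. *A map $u\in W^{s,p}(\Omega;N)$ lies in the closure of $\mathcal R(\Omega;N)$ if and only if $\mathfrak t(u)=\mathfrak t(w)$ for some proper $d$-submanifold $S\subset\mathbb R^m$ and some continuous $w:\Omega\setminus S\to N$.*
2. *The set of types of maps in $W^{s,p}(\Omega;N)$ is $\mathcal E$. Hence $\mathcal R(\Omega;N)$ is dense if and only if every class in $\mathcal E$ is the type of such a $w$.*
3. *Density holds in each of the following cases:*
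   * *(a) for some $i\ge0$, $\Omega$ is $i$-connected and $\pi_j(N)=0$ for $i<j<\ell$;*
   * *(b) $X$ can be chosen of dimension at most $\ell+1$.*

The criterion involves no estimates, and depends on $s,p$ only through $\ell$. Case (a) covers all contractible domains and all $(\ell-1)$-connected targets.

A *trivial link* in $Q^m$ is the boundary of a finite union of disjoint smoothly embedded closed $(d+1)$-discs in the open cube.

**Theorem 3.** *The maps in $\mathcal R(Q^m;N)$ for which $S$ is a trivial link in $Q^m$ are dense in $W^{s,p}(Q^m;N)$. In particular, the approximating maps can be taken smooth near $\partial Q^m$.*

For a relatively closed set $Z\subset\Omega$, let $\operatorname{Cr}Z$ be the set of points of $Z$ near which $Z$ is not a $d$-submanifold.

**Theorem 4.**

1. *Let $2\le sp<m-2$. There are a smooth domain $\Omega\cong\mathbb T^{\ell+2}\times B^{d-1}$ in $\mathbb R^m$, a target $N$ of dimension $\ell+2$, and a nonempty open set $\mathcal U\subset W^{s,p}(\Omega;N)$ with the following property. If $v\in\mathcal U$ is continuous outside a relatively closed set $Z$, then $\mathcal H^{d-1}(\operatorname{Cr}Z)>0$.*
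2. *For all large $m$, density fails on some smooth domain in $\mathbb R^m$ when $N=\mathbb S^2\times\mathbb S^2$ and $3\le sp<4$. The same holds when $N=\mathbb S^3$ and $6\le sp<7$.*

The crossings in Theorem 0 have dimension $d-1$. So in part 1 even their dimension cannot be lowered. Section 6 gives the analogue of Theorem 1 for closed manifolds.

**Sources of ideas.** The type is the invariant of White [12] and of Hang and Lin [10]. Modifying a map topologically and then shrinking the modification is the scheme of [2, 10, 3, 8]; we use a new explicit shrinking map. Lemma 9 uses the dipoles of Brezis, Coron and Lieb [5]. Targets built from skeleta of tori appear in [9]. The example for $\mathbb S^3$ uses Thom's obstruction [11] to representing classes by submanifolds.

**Facts about Lipschitz domains.** Gluing the inward directions of the boundary charts gives a compactly supported smooth vector field whose flow satisfies $\theta_t(\overline\Omega)\subset\Omega$ for $t>0$. For $u\in W^{s,p}(\Omega)$ we have $u\circ\theta_t\to u$ as $t\to0$. Also, $\Omega$ is homotopy equivalent to a bounded smooth domain (see [1]), and hence to a finite complex of dimension at most $m-1$.

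## 2. The type of a map

Call a relatively closed set $Z\subset\Omega$ *thin* if $\mathcal H^{d+1}(Z)=0$. Almost every translate of an $\ell$-plane misses $Z$, because the projection of $Z$ to the orthogonal $(d+1)$-plane is null. By piecewise linear approximation, the pair $(\Omega,\Omega\setminus Z)$ is $\ell$-connected. Hence $[Y,\Omega\setminus Z]\to[Y,\Omega]$ is bijective for every complex $Y$ of dimension at most $\ell-1$.

Call a continuous map $v:\Omega\setminus Z\to N$ *admissible* if $Z$ is thin. Given $\gamma:Y\to\Omega$ with $\dim Y\le\ell-1$, deform $\gamma$ off $Z$ and compose with $v$. The resulting class $v_\#\gamma\in[Y,N]$ depends only on $v$ and the homotopy class of $\gamma$. It does not change when $Z$ is enlarged. Define
$$\mathfrak t(v)=v_\#(\iota|_{X^{\ell-1}}).$$

By cellular approximation, $\mathfrak t(v)$ determines $v_\#\gamma$ for every such $\gamma$. Moreover $\mathfrak t(v)\in\mathcal E$, since $\iota|_{X^\ell}$ can also be deformed off $Z$. If $\ell\le1$, there is only one type.

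**Lemma 5.** *There is $\varepsilon_0>0$ such that admissible maps $v_1,v_2\in W^{s,p}(\Omega;N)$ with $\|v_1-v_2\|_{W^{s,p}}<\varepsilon_0$ have the same type.*

*Proof.* We may assume $\ell\ge2$. Deform $\iota|_{X^{\ell-1}}$ into a finite union $Y\subset\Omega$ of axis-parallel $(\ell-1)$-cubes. For almost every small $a$, the set $Y+a$ misses both thin sets. Since $sp>\ell-1$, the Fubini property of $W^{s,p}$ and the Morrey embedding give, for a fixed small $a_0$,
$$\int_{|a|<a_0}\sup_{Y+a}|v_1-v_2|^p\,da\le C\|v_1-v_2\|^p_{W^{s,p}(\Omega)} .$$
If $\varepsilon_0$ is small, $v_1$ and $v_2$ are therefore uniformly close on some $Y+a$, and so homotopic there. ∎

For $u\in W^{s,p}(\Omega;N)$, set $\mathfrak t(u)=\mathfrak t(v)$, where $v$ is any admissible map with $\|u-v\|_{W^{s,p}}<\varepsilon_0/2$. Such a $v$ exists by Theorem 0. By Lemma 5, $\mathfrak t$ is well defined and **locally constant** on $W^{s,p}(\Omega;N)$.

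## 3. The analytic step

After a translation and a dilation, a given grid consists of the cubes $\pi z+[0,\pi]^m$, $z\in\mathbb Z^m$. The *dual grid* is its translate by $(\frac\pi2,\dots,\frac\pi2)$. The $d$-skeleton of the grid and the $\ell$-skeleton of the dual grid are the disjoint sets
$$\Sigma=\{x:\ x_i\in\pi\mathbb Z\text{ for at least }\ell+1\text{ indices}\},$$
$$G=\{x:\ x_i\in\tfrac\pi2+\pi\mathbb Z\text{ for at least }m-\ell\text{ indices}\}.$$
Let $\delta(x)$ be the $(\ell+1)$-th smallest of the numbers $|\sin x_i|$. The function $\delta$ is $1$-Lipschitz and comparable to $\Delta_\Sigma$.

In this section, $P$ is a finite union of closed grid cubes, $A=P\cap G$, and $\omega\subset P$ is open. We assume that either $\overline\omega\subset\operatorname{int}P$ or $P$ is convex. An $N$-valued map is *tame along $S$* if it is smooth off $S$ in a neighbourhood of $P$ and satisfies (1) on $P\setminus S$.

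Since $sp<\ell+1$, the function $\delta^{-sp}$ is integrable on $P$. So is $\Delta_S^{-sp}$, for every proper $d$-submanifold $S$ of a neighbourhood of $P$.

Let $\psi_t$ be the flow of $\dot x_i=\sin x_i\cos x_i$, so that $\tan\psi_t(x)_i=e^t\tan x_i$. It preserves $\Sigma$ and every grid cube. At least $m-\ell$ coordinates satisfy $|\tan x_i|\ge\delta(x)$, so
$$\operatorname{dist}(\psi_t(x),A)\le\sqrt m\,e^{-t}/\delta(x)\qquad(x\in P\setminus\Sigma).\tag{2}$$

Write $s=k+\sigma$ with $k$ an integer and $0\le\sigma<1$.

**Lemma 6.** *Let $Z\subset P$ be compact with $\mathcal H^{d+1}(Z)=0$, let $e$ be smooth near $P\setminus Z$, and let $\lambda:\omega\setminus Z\to(0,1]$ be measurable. Suppose that for each $x\in\omega\setminus Z$ the set $P\cap B(x,\lambda(x))$ misses $Z$, and that on this set*
$$|D^je|\le \Lambda\,\lambda(x)^{-j}\qquad(0\le j\le k+1).$$
*Then, with $C=C(\omega,P,s,p)$,*
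$$\|e\|_{W^{s,p}(\omega)}^p\le C\Lambda^p\int_{\omega\cap\operatorname{supp}e}\lambda^{-sp}.$$

*Proof.* Multiplying $\lambda$ by a fixed small constant, we may assume that the sets $P\cap B(x,\lambda(x))$ are convex.

The $L^p$ bounds for $D^je$, $j\le k$, follow from $\lambda^{-j}\le\lambda^{-s}$. If $k\ge1$, then $\ell\ge1$ and $\mathcal H^{m-1}(Z)=0$. Almost every line parallel to an axis then misses $Z$, so these classical derivatives are the weak derivatives.

Let $\sigma>0$ and $g=D^ke$. By symmetry, it suffices to bound the Gagliardo integral over pairs with $|g(y)|\le|g(x)|$. Only points $x\in\operatorname{supp}e$ contribute. Use the mean value theorem if $|y-x|<\lambda=\lambda(x)$, and $|g(x)-g(y)|\le2|g(x)|$ otherwise. The integral in $y$ is at most
$$C\Lambda^p\Big(\lambda^{-(k+1)p}\int_{|z|<\lambda}|z|^{p-m-\sigma p}dz+\lambda^{-kp}\int_{|z|\ge\lambda}|z|^{-m-\sigma p}dz\Big)\le C\Lambda^p\lambda^{-sp}.\qquad∎$$

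Next we regularize $\delta$. For $0\le\tau\le1$, with $I$ ranging over the subsets of $\{1,\dots,m\}$ of size $\ell+1$, put
$$a_I=\tau^2+\sum_{i\in I}\sin^2x_i,\qquad \rho_\tau=\Big(\sum_Ia_I^{-1}\Big)^{-1/2}.$$
We have $\min_I a_I\asymp\tau^2+\delta^2$ and $|D^ja_I|\le C_ja_I^{1-j/2}$. Hence, uniformly in $\tau$ (and off $\Sigma$ if $\tau=0$),
$$\rho_\tau\asymp\tau+\delta,\qquad|D^j\rho_\tau|\le C_j\rho_\tau^{1-j}.\tag{3}$$

**Lemma 7 (shrinking).** *There are constants $c=c(m)\in(0,1)$ and $C_j=C_j(m)$ with the following property. Let $0<\mu<1$, $0<\tau<c\mu$ and $\rho=\rho_\tau$. Then there is a diffeomorphism $\Phi$ of $\mathbb R^m$ preserving every grid cube such that*

* *(a) $\Phi=\mathrm{id}$ on $\{\rho\ge2\mu\}$, and $|D^j\Phi|\le C_j\max\{\mu,\rho\}\rho^{-j}$ everywhere, for $j\ge1$;*
* *(b) $\delta\circ\Phi\ge c\max\{\mu,\rho\}$ on $\{\delta\ge\tau\}$;*
* *(c) $\det D\Phi\ge c(\mu/\tau)^{\ell+1}$ on $\{\delta\le2\tau\}$.*

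*Proof.* Fix a smooth $\chi$ with $\chi=1$ on $[0,1]$, $\chi=0$ on $[2,\infty)$ and $-2\le\chi'\le0$. Let $h(r)=\frac\mu4\chi(r/\mu)$, so that $0\le h\le\frac14$ and $-\frac12\le h'\le0$. Define
$$b=\sqrt{r^2+\sin^2t},\qquad\phi(t,r)=t+h(r)\frac{\sin t\cos t}{b},\qquad\Phi_i(x)=\phi(x_i,\rho(x)).$$
By (3), the $j$-th derivatives of $\sin x_i/(\rho^2+\sin^2x_i)^{1/2}$ are $O(\rho^{-j})$, and those of $h(\rho)$ are $O(\mu\rho^{-j})$. This gives (a).

Direct differentiation gives
$$\phi_t=1-\frac{h\sin^2t}{b}+\frac{hr^2\cos^2t}{b^3}\ \ge\ \frac34+\frac{hr^2\cos^2t}{b^3},\tag{4}$$
$$-r\phi_r\sin t\cos t=\sin^2t\cos^2t\Big(\frac{|h'|r}{b}+\frac{hr^2}{b^3}\Big)\le\phi_t\sin^2t .\tag{5}$$
Also $\partial_i\rho=\rho^3\sin x_i\cos x_i\sum_{I\ni i}a_I^{-2}$. The matrix $D\Phi$ is diagonal plus rank one, so (5) yields
$$\frac{\det D\Phi}{\prod_i\phi_t(x_i,\rho)}=1+\sum_i\frac{\phi_r(x_i,\rho)}{\phi_t(x_i,\rho)}\,\partial_i\rho\ \ge\ 1-\rho^2\sum_I\frac{a_I-\tau^2}{a_I^2}=\tau^2\rho^2\sum_Ia_I^{-2}\ \gtrsim\ \frac{\tau^2}{\rho^2}.\tag{6}$$
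Thus $\Phi$ is a local diffeomorphism. It is proper because $\Phi-\mathrm{id}$ is bounded, so it is a diffeomorphism of $\mathbb R^m$. It preserves the grid cubes because $\phi(\cdot,r)$ is increasing and fixes $\frac\pi2\mathbb Z$.

On $\{\delta\le2\tau\}$ we have $\rho\asymp\tau$ and, for $c$ small, $h(\rho)=\mu/4$. At least $\ell+1$ coordinates satisfy $|\sin x_i|\le2\tau$. For these, (4) gives $\phi_t\gtrsim\mu/\tau$, and for the others $\phi_t\ge\frac34$. Now (6) gives (c).

For (b), let $t_i=\operatorname{dist}(x_i,\pi\mathbb Z)\in[0,\frac\pi2]$. Then $\operatorname{dist}(\Phi_i(x),\pi\mathbb Z)=\phi(t_i,\rho)\ge t_i$. So if $\delta(x)\ge\tau$, then $\delta(\Phi(x))\ge\delta(x)\gtrsim\rho$. Suppose also that $\rho\le\mu$. At least $m-\ell$ indices satisfy $\sin t_i\ge\delta(x)\gtrsim\rho$, and for these
$$\phi(t_i,\rho)\gtrsim t_i+\mu\cos t_i\ge\mu .$$
Hence $\delta(\Phi(x))\gtrsim\mu$. ∎

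The next proposition replaces the singular set $\Sigma$ by a copy of any submanifold that is topologically compatible with the map.

**Proposition 8.** *Let $u$ be tame along $\Sigma$. Let $W\supset P$ be open, and let $S$ be a proper $d$-submanifold of $W$ disjoint from $A$. Suppose that a continuous map $w:W\setminus S\to N$ satisfies $w|_A\simeq u|_A$.*

*Then there are diffeomorphisms $\Psi_n$ of $\mathbb R^m$ with $\Psi_n(P)=P$, and maps $u_n$ tame along $\Psi_n^{-1}(S)$, such that $u_n\to u$ in $W^{s,p}(\omega)$.*

*Proof.* **Step 1: we may assume that $w$ is tame along $S$ and equals $u$ on a neighbourhood $O$ of $A$.**

Since $N$ is a neighbourhood retract, the given homotopy extends to a homotopy between $w$ and $u$ near $A$. Cutting off its time parameter, we arrange that $w=u$ near $A$. By relative smooth approximation, we make $w$ smooth on $W\setminus S$.

Let $\Pi_S$ be the nearest point projection onto $S$. Let $\vartheta$ be smooth and nondecreasing, with $\vartheta=\varepsilon$ on $[0,\varepsilon]$ and $\vartheta(t)=t$ for $t\ge2\varepsilon$. For small $\varepsilon$, precompose $w$ near $P$ with
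$$x\mapsto\Pi_Sx+\vartheta(|x-\Pi_Sx|)\frac{x-\Pi_Sx}{|x-\Pi_Sx|},$$
extended by the identity away from $S$. This map has $j$-th derivatives $O(\Delta_S^{-j})$, sends $P\setminus S$ into a compact subset of $W\setminus S$, and is the identity near $A$. The new $w$ has the required properties. We take $O$ disjoint from $S\cup\Sigma$.

**Step 2: for each $\eta\in(0,1)$ there are $t>0$ and a map $v$, tame along $S'=\psi_t^{-1}(S)$, with $v=u$ near $P\cap\{\delta\ge\eta\}$.**

By (2), choose $t$ with $\psi_t(P\cap\{\delta\ge\eta/4\})\subset O$. Choose a smooth $\zeta:\mathbb R^m\to[0,1]$ equal to $1$ on $\{\delta\le\eta/2\}$ and to $0$ near $\{\delta\ge\eta\}$. Near $P$, set
$$v(x)=\begin{cases}w(\psi_t(x))&\text{if }\delta(x)<\eta/2,\\ u(\psi_{t\zeta(x)}(x))&\text{if }\delta(x)>\eta/4.\end{cases}$$
The two formulas agree on the overlap. The first is tame along $S'$. The second is smooth because the flow preserves $P\setminus\Sigma$.

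**Step 3: shrinking.**

Fix $\mu\in(0,1)$ and take $v$ from Step 2 with $\eta=c\mu$. For $0<\tau<c\mu$, let $V=v\circ\Phi$ with $\Phi$ from Lemma 7. Then $V$ is tame along $(\psi_t\circ\Phi)^{-1}(S)$. Below, $1\le j\le k+1$. Constants $C$ are independent of $\mu$ and $\tau$, and constants $C_\mu$ are independent of $\tau$.

By (b), $V=u\circ\Phi$ near $P\cap\{\delta\ge\tau\}$. On that set, the chain rule, (a) and (b) give
$$|D^jV|\le C\sum_{i=1}^j(\delta\circ\Phi)^{-i}\max\{\mu,\rho\}^i\rho^{-j}\le C\delta^{-j}.\tag{7}$$
By (a) and (3), $V=u$ on $P\cap\{\delta>C\mu\}$. Also $|D^j\Phi|\le C\tau^{-j}$ everywhere, so on $P$
$$|D^jV|\le C_\mu\,(\tau\,\Delta_{S'}\circ\Phi)^{-j}.\tag{8}$$

Apply Lemma 6 to $e=V-u$, with $Z=P\cap(\Sigma\cup\Phi^{-1}(S'))$ and
$$\lambda=\begin{cases}\delta/2&\text{on }\{\delta\ge2\tau\},\\ \min\{\delta/2,\ \kappa\tau\,\Delta_{S'}\circ\Phi\}&\text{on }\{\delta<2\tau\}.\end{cases}$$
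The functions $\delta$ and $\tau\,\Delta_{S'}\circ\Phi$ are Lipschitz uniformly in $\mu$ and $\tau$. Choose $\kappa=\kappa(\mu)$ so small that the second of them changes by at most a factor $2$ on $B(x,\lambda(x))$ when $\delta(x)<2\tau$, and that $\kappa$ absorbs the constant $C_\mu$ in (8). By (7), (8), the tameness of $u$ and the boundedness of $N$, the hypothesis of Lemma 6 then holds with $\Lambda$ independent of $\mu$ and $\tau$.

Using (c) to change variables, we obtain
$$\begin{aligned}\|V-u\|^p_{W^{s,p}(\omega)}&\le C\int_{P\cap\{\delta\le C\mu\}}\delta^{-sp}+C_\mu\tau^{-sp}\int_{P\cap\{\delta<2\tau\}}(\Delta_{S'}\circ\Phi)^{-sp}\\&\le C\int_{P\cap\{\delta\le C\mu\}}\delta^{-sp}+C_\mu\,\tau^{\ell+1-sp}\int_P\Delta_{S'}^{-sp}.\end{aligned}$$
The first term tends to $0$ with $\mu$. For fixed $\mu$, the second tends to $0$ with $\tau$. ∎

## 4. Proofs of the density results

Proposition 8 needs a homotopy on an $\ell$-skeleton, while the type only provides one on an $(\ell-1)$-skeleton. The difference can be absorbed by small disjoint singular spheres.

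**Lemma 9.** *Let $K$ be a finite union of closed cubes of the dual grid, with skeleta $K^j$. Let $W\supset K$ be open, and let $S\subset W$ be relatively closed and disjoint from $K^\ell$. Let $w:W\setminus S\to N$ and $f:K^\ell\to N$ be continuous and homotopic on $K^{\ell-1}$.*

*Then there are a finite union $L$ of round $d$-spheres disjoint from $G$, and a continuous $w':W\setminus(S\cup L)\to N$, such that $w'|_{K^\ell}\simeq f$. The spheres lie in arbitrarily small disjoint balls in $W\setminus S$ around the centres of the $\ell$-faces of $K$, at most one in each ball.*

*Proof.* If $\ell=0$, take $w'=w$ and $L=\varnothing$, since $N$ is connected. Let $\ell\ge1$.

Around the centre of each $\ell$-face $E$, choose a small ball in $W\setminus S$ that meets $G$ only in the interior of $E$. By a modification inside this ball, make $w$ constant on a concentric closed ball $B_E$ of radius $\varepsilon$.

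The set $K^\ell\setminus\bigcup_E\operatorname{int}B_E$ deformation retracts onto $K^{\ell-1}$, so $f\simeq w$ on it. By homotopy extension, we may assume that $f=w$ on it.

Use coordinates $(y,z)\in\mathbb R^\ell\times\mathbb R^{d+1}$ centred at the centre of $E$, with $E\subset\{z=0\}$. Set
$$w'(y,z)=f\Big(\frac{\varepsilon y}{\varepsilon-|z|},0\Big)\quad\text{if }|y|+|z|<\varepsilon,$$
and $w'=w$ outside these regions. On $E\cap\partial B_E$, the map $f$ equals the constant $w|_{B_E}$. Hence $w'$ is continuous off $S$ and the spheres $\{y=0,\ |z|=\varepsilon\}$. It equals $f$ on $K^\ell$. ∎

### Proof of Theorem 2(1)

Necessity holds because $\mathfrak t$ is locally constant.

For sufficiency, Theorem 0 and local constancy allow us to assume that $u$ is rigid. Fix $t>0$ and let $\omega=\theta_t(\Omega)\Subset\Omega$. Subdividing the grid enlarges its $d$-skeleton and so preserves (1). We may therefore assume that there are finite unions $P$ and $K$ of grid cubes and dual cubes with
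$$\overline\omega\subset\operatorname{int}P,\qquad P\subset K\subset\Omega .$$
Normalize the grid as in §3. Then $A\subset K^\ell$.

Choose a small $a$ such that $K^\ell+a$ misses $S$. Since $\mathfrak t(w)=\mathfrak t(u)$, the maps $w(\cdot+a)$ and $u$ are homotopic on $K^{\ell-1}$. Apply Lemma 9 to $w(\cdot+a)$ and $f=u|_{K^\ell}$, and then apply Proposition 8. We obtain maps $u_n\to u$ in $W^{s,p}(\omega)$ that are tame along $\Psi_n^{-1}((S-a)\cup L)$. This set is a proper $d$-submanifold of $\mathbb R^m$.

Hence $u_n\circ\theta_t\in\mathcal R(\Omega;N)$, and $u_n\circ\theta_t\to u\circ\theta_t$ in $W^{s,p}(\Omega)$. Let $t\to0$. ∎

**Remark 10.** The same proof applies if $S$ is only a proper submanifold of $\Omega$. The singular sets of the approximating maps are then proper submanifolds of neighbourhoods of $\overline\Omega$.

### Proof of Theorem 2(2)

We saw in §2 that all types lie in $\mathcal E$. Conversely, let $f:X^\ell\to N$ be continuous.

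The set $\Omega^+=\theta_1^{-1}(\Omega)$ contains $\overline\Omega$, and the inclusion $\Omega\subset\Omega^+$ is a homotopy equivalence. Choose $\alpha:\Omega^+\to X$ with $\alpha\circ\iota\simeq\mathrm{id}$. Since $(X,X^\ell)$ is $\ell$-connected, we have:

> $(*)$ If $Z$ is thin and $g:\Omega\setminus Z\to X^\ell$ is homotopic in $X$ to the restriction of $\alpha$, then $\mathfrak t(f\circ g)=[f|_{X^{\ell-1}}]$.

Take a fine grid and $P$ with $\overline\Omega\subset\operatorname{int}P$ and $P\subset\Omega^+$, and normalize. The $\ell$-dimensional polyhedron $A$ is a deformation retract of an open neighbourhood $O\subset\Omega^+$. So $\alpha|_O$ is homotopic to a map $\alpha':O\to X^\ell$. Let $F:O\to N$ be smooth and homotopic to $f\circ\alpha'$.

For $x\notin\Sigma$, put $R(x)=\psi_{-\log(\varepsilon\rho_0(x))}(x)$. By (2) and (3), for small $\varepsilon$ the map $R$ sends $P\setminus\Sigma$ into a compact subset of $O$. Its $i$-th component is an argument of the complex number
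$$z_i=\varepsilon\rho_0\cos x_i+\sqrt{-1}\,\sin x_i .$$
Since $|z_i|\ge\varepsilon\rho_0$ and $|D^jz_i|\le C\rho_0^{1-j}$, we get $|D^jR|\le C_\varepsilon\delta^{-j}$ for $j\ge1$.

Thus $u=F\circ R$ is tame along $\Sigma$. It belongs to $W^{s,p}(\Omega;N)$ by Lemma 6 with $\lambda=\delta/2$, so it is rigid. The flow deforms $R$ to the inclusion within $P$, so $(*)$ applies to $g=\alpha'\circ R$. Hence $\mathfrak t(u)=[f|_{X^{\ell-1}}]$. ∎

### Proof of Theorem 2(3)

Let $f:X^\ell\to N$ be continuous.

(a) We may assume $\ell\ge1$ and $i\le\ell-1$. The inclusion $X^i\subset X^\ell$ is null-homotopic, and therefore so is $f|_{X^i}$. Since $\pi_j(N)=0$ for $i<j<\ell$, the null-homotopy extends cell by cell over $X^{\ell-1}$. So a constant map $w$ has the required type.

(b) After a homotopy, $\alpha$ is smooth over a small open disc in each $(\ell+1)$-cell of $X$. Choose a regular value in each disc, and let $J$ be the set of these values. Then $S_0=\alpha^{-1}(J)$ is a proper $d$-submanifold of $\Omega^+$ with trivial normal bundle. Compose $\alpha$ with the radial deformation retraction $X\setminus J\to X^\ell$, and then with $f$. By $(*)$, this gives a map on $\Omega\setminus S_0$ of type $[f|_{X^{\ell-1}}]$.

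It remains to include $S_0\cap\Omega$ in a proper submanifold of $\mathbb R^m$. Let $\mathbf n$ be a smooth unit normal field on $S_0$. Choose a smooth $\chi:S_0\to[-1,1]$ that equals $1$ on $S_0\cap\overline\Omega$, equals $-1$ outside a compact set, and has $0$ as a regular value. Then
$$\{(x,t)\in S_0\times\mathbb R:\ t^2=\chi(x)\}$$
is a compact $d$-manifold without boundary. For small $\varepsilon$, the map $(x,t)\mapsto x+\varepsilon(1-t)\mathbf n(x)$ embeds it in $\mathbb R^m$. The image contains $S_0\cap\overline\Omega$. ∎

### Proof of Theorem 1

If $sp<2$, apply Theorem 2(3a) with $i=0$. If $sp\ge m-2$, we can take $\dim X\le m-1\le\ell+1$ and apply Theorem 2(3b). In the remaining range, density fails by Theorem 4(1), proved in §5. ∎

### Proof of Theorem 3

We may assume that $u$ is rigid. After subdividing the grid, choose a cube $P\subset Q^m$ made of grid cubes such that the homothety $H:\overline{Q^m}\to P$ is as close to the identity as we wish. Then $u\circ H$ is close to $u$. So it suffices to approximate $u$ on $\omega=\operatorname{int}P$ by maps that are tame along trivial links in $\omega$.

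Normalize so that $P=[0,n\pi]^m$ with $n\ge2$, and let $K=[\frac\pi2,n\pi-\frac\pi2]^m$. Since $K$ is contractible, the inclusion $K^{\ell-1}\subset K^\ell$ is null-homotopic, and so is $u|_{K^{\ell-1}}$. Apply Lemma 9 with $S=\varnothing$ and $w$ constant. It gives a trivial link $L$ in $\omega$ and a continuous $w':\mathbb R^m\setminus L\to N$ homotopic to $u$ on $K^\ell$.

Moving each coordinate linearly to the nearest point of $[\frac\pi2,n\pi-\frac\pi2]$ is a deformation retraction of $A$ onto $K^\ell$. So $w'|_A\simeq u|_A$, and Proposition 8 applies. The diffeomorphisms $\Psi_n$ preserve $\omega$, so each $\Psi_n^{-1}(L)$ is a trivial link in $\omega$. ∎

## 5. Crossings that cannot be removed

**Lemma 11.** *Let $\ell\ge2$ and $n=\ell+2$. Let $X$ be a triangulation of the torus $\mathbb T^n$, and let $\Gamma\subset\mathbb T^n$ be a compact $1$-submanifold, possibly empty. There is no continuous map $g:\mathbb T^n\setminus\Gamma\to X^\ell$ such that*
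$$g\circ\gamma\simeq\gamma\ \text{ in }\mathbb T^n\quad\text{for every loop }\gamma\text{ in }\mathbb T^n\setminus\Gamma.\tag{9}$$

*Proof.* Suppose that $g$ exists.

*Non-contractible components.* Let $\Gamma_1$ be a component of $\Gamma$ with nonzero class $e\in\pi_1(\mathbb T^n)=\mathbb Z^n$. The boundary of a thin tube around $\Gamma_1$ is $\mathbb S^1\times\mathbb S^\ell$. We claim that $g$ is null-homotopic in $X^\ell$ on the meridian sphere $\mathbb S^\ell$.

Let $\widetilde X^\ell\subset\mathbb R^n$ be the preimage of $X^\ell$. Since $\mathbb S^\ell$ is simply connected, the restriction of $g$ to the boundary of the tube lifts to $\tilde g:\mathbb R\times\mathbb S^\ell\to\widetilde X^\ell$. By (9),
$$\tilde g(t+1,y)=\tilde g(t,y)+e .$$
The class $\tilde g(t,\cdot)_*[\mathbb S^\ell]\in H_\ell(\widetilde X^\ell)$ does not depend on $t$, so it is invariant under translation by $e$.

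Since $\widetilde X^\ell$ has dimension $\ell$, the group $H_\ell(\widetilde X^\ell)$ is the group of finite simplicial $\ell$-cycles. A finite chain that is invariant under a nonzero translation is zero. Moreover $\widetilde X^\ell$ is $(\ell-1)$-connected, being the $\ell$-skeleton of a contractible complex. The Hurewicz theorem now proves the claim.

*Contractible components.* Since $n\ge4$, homotopic embeddings of a compact $1$-manifold in $\mathbb T^n$ are ambient isotopic, by general position and isotopy extension. So an ambient isotopy moves the union of the contractible components of $\Gamma$ into a small ball. Hence there is a hypersurface $Y$, isotopic to a coordinate subtorus $\mathbb T^{n-1}$, that misses these components. Perturb $Y$ to be transverse to the remaining ones.

*Conclusion.* The set $Y\cap\Gamma$ is finite. A small sphere in $Y$ around any of its points is a meridian of a non-contractible component. By the claim, we can redefine $g$ in small balls around these points to obtain a continuous map $\bar g:Y\to X^\ell$.

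Loops in $Y$ can be deformed off these balls. So by (9), $\bar g$ and the inclusion $Y\subset\mathbb T^n$ induce the same homomorphism to $\pi_1(\mathbb T^n)$. As $\mathbb T^n$ is aspherical, the two maps are homotopic in $\mathbb T^n$. The inclusion is nonzero on $H_{n-1}$, whereas $\bar g$ factors through a complex of dimension $n-2$. This is a contradiction. ∎

### Proof of Theorem 4(1)

Here $n=\ell+2\le m-1$. The torus $\mathbb T^n$ embeds as a hypersurface in $\mathbb R^{n+1}\subset\mathbb R^m$. Let $\Omega$ be a tubular neighbourhood of it in $\mathbb R^m$, identified with $\mathbb T^n\times B^{d-1}$. Let $X$ be a triangulation of $\mathbb T^n\times\{0\}$.

Choose a compact connected neighbourhood of $X^\ell$ in $\mathbb T^n$ that has smooth boundary and retracts onto $X^\ell$. Let $N$ be its double. We have an inclusion $f:X^\ell\to N$ and a map $q:N\to X^\ell$ with $q\circ f=\mathrm{id}$. The set
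$$\mathcal U=\{v\in W^{s,p}(\Omega;N):\ \mathfrak t(v)=[f|_{X^{\ell-1}}]\}$$
is open by §2 and nonempty by Theorem 2(2).

Suppose that $v\in\mathcal U$ is continuous outside $Z$ and that $\mathcal H^{d-1}(\operatorname{Cr}Z)=0$. Then $Z$ is thin, and the projection of $\operatorname{Cr}Z$ to $B^{d-1}$ is null. By Sard's theorem, some fibre $\mathbb T^n\times\{b\}$ misses $\operatorname{Cr}Z$ and is transverse to the rest of $Z$. This fibre meets $Z$ in a compact $1$-manifold $\Gamma$.

Put $g=q\circ v(\cdot,b)$. Any loop $\gamma$ in $\mathbb T^n\setminus\Gamma$ is homotopic in $\mathbb T^n$ to a loop $\gamma'$ in $X^1\subset X^{\ell-1}$. The type of $v$ gives $v(\gamma,b)\simeq f\circ\gamma'$, and so $g\circ\gamma\simeq\gamma'\simeq\gamma$. This contradicts Lemma 11. ∎

### Proof of Theorem 4(2)

In each case we choose a finite complex $X$ and a map $f:X^\ell\to N$. For large $m$ there is a bounded smooth domain $\Omega\subset\mathbb R^m$ homotopy equivalent to $X$. We identify $H^*(\Omega)$ with $H^*(X)$.

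If density holds, Theorem 2 gives a continuous $w:\Omega\setminus S\to N$ of type $[f|_{X^{\ell-1}}]$, where $S$ is a proper submanifold of $\Omega$ of codimension $\ell+1$. In degrees at most $\ell-1$, the restriction $H^*(\Omega)\to H^*(\Omega\setminus S)$ is bijective and $H^*(X)\to H^*(X^{\ell-1})$ is injective. So for classes $\xi\in H^*(N)$ and $x\in H^*(X)$ of such degrees,
$$f^*\xi=x|_{X^\ell}\quad\Longrightarrow\quad w^*\xi=x|_{\Omega\setminus S}.\tag{10}$$

**The case $N=\mathbb S^2\times\mathbb S^2$, $\ell=3$.** Take $X=\mathbb{CP}^4\times\mathbb{CP}^4$, and let $f$ be the inclusion of $X^3=\mathbb S^2\vee\mathbb S^2$ in $N$. We have $H^*(X;\mathbb Z_2)=\mathbb Z_2[x,y]/(x^5,y^5)$.

By (10), $x^2$ and $y^2$ vanish on $\Omega\setminus S$. By the Thom isomorphism, they are the classes dual to certain unions $S_1$ and $S_2$ of components of $S$. Let $a,b,c\in H^4(X;\mathbb Z_2)$ be dual to $S_1\cap S_2$, $S_1\setminus S_2$ and $S_2\setminus S_1$. These three submanifolds are disjoint, so $ab=ac=bc=0$.

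A product of two nonzero classes of $H^4(X;\mathbb Z_2)$ is nonzero. So at most one of $a,b,c$ is nonzero. This contradicts the linear independence of $x^2=a+b$ and $y^2=a+c$.

**The case $N=\mathbb S^3$, $\ell=6$.** Attach to $\mathbb S^3$ cells of dimension at least $7$, finitely many in each dimension, to kill $\pi_j$ for all $j\ge6$. Call the result $Y$. Since $\pi_4(\mathbb S^3)=\pi_5(\mathbb S^3)=\mathbb Z_2$, the natural map $Y\to K(\mathbb Z,3)$ is an isomorphism on mod $3$ cohomology.

Let $\mathcal P^1$ be the Steenrod power and $\beta$ the Bockstein. By Cartan's classical computation, $\beta\mathcal P^1$ is nonzero on the fundamental class of $K(\mathbb Z,3)$. So the generator $x\in H^3(Y;\mathbb Z_3)$ satisfies $\beta\mathcal P^1x\ne0$ in $H^8(Y;\mathbb Z_3)$. This remains true on the skeleton $X=Y^8$. Let $f$ be the identity of $X^6=\mathbb S^3$.

By (10), $\mathcal P^1x$ vanishes on $\Omega\setminus S$, so it comes from $H^7(\Omega,\Omega\setminus S;\mathbb Z_3)$. With coefficients $\mathbb Z$ or $\mathbb Z_3$, the Thom isomorphism identifies $H^7(\Omega,\Omega\setminus S)$ with a product of copies of the coefficient group, one for each co-orientable component of $S$. Hence $\mathcal P^1x$ is the reduction of an integral class. This gives $\beta\mathcal P^1x=0$, a contradiction. ∎

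## 6. Closed manifolds as domains

Let $M$ be a closed connected $m$-manifold. Define $\mathcal R(M;N)$ by (1), with $S$ a compact submanifold of $M$ of codimension $\ell+1$.

**Theorem 12.** *The class $\mathcal R(M;N)$ is dense in $W^{s,p}(M;N)$ for all such $M$ and all $N$ if and only if $sp<2$ or $sp\ge m-1$.*

*Proof.* Embed $M$ in a Euclidean space, with tubular neighbourhood $\Pi:\Omega\to M$, and take $X=M$. The map $u\mapsto u\circ\Pi$ is continuous from $W^{s,p}(M)$ to $W^{s,p}(\Omega)$. Since $(x,a)\mapsto x+a$ is a submersion, the Fubini property gives, for small $a_0$,
$$\int_{|a|<a_0}\|U(\cdot+a)\|^p_{W^{s,p}(M)}\,da\le C\|U\|^p_{W^{s,p}(\Omega)}.\tag{11}$$

We claim that $u$ lies in the closure of $\mathcal R(M;N)$ if and only if $\mathfrak t(u\circ\Pi)=\mathfrak t(w\circ\Pi)$ for some $S$ and some continuous $w:M\setminus S\to N$.

Necessity follows from local constancy of $\mathfrak t$. For sufficiency, Remark 10 gives maps $U_n\to u\circ\Pi$ satisfying (1) along submanifolds $S_n$ of codimension $\ell+1$. Pass to a subsequence. By (11) and Sard's theorem, there is a small $a$ such that $M+a$ is transverse to every $S_n$ and
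$$U_n(\cdot+a)\to u\circ\Pi(\cdot+a)\quad\text{in }W^{s,p}(M).$$
By transversality, $\Delta_{S_n\cap(M+a)}\le C_n\Delta_{S_n}$ on $M+a$, so $U_n(\cdot+a)\in\mathcal R(M;N)$. Composing with the inverse of the diffeomorphism $\Pi(\cdot+a)$ of $M$ proves the claim.

If $\ell\le1$, we can take $w$ constant. If $\ell=m-1$, every map $X^\ell\to N$ extends to the complement of one point in each $m$-cell. So density holds in both cases.

Now let $2\le\ell\le m-2$. Take $M=\mathbb T^{\ell+2}\times\mathbb T^{m-\ell-2}$ with a product cell structure, and take $N,f,q$ as in the proof of Theorem 4(1). The proof of Theorem 2(2) gives a rigid map $U$ on $\Omega$ whose type is the class of $f\circ\mathrm{pr}_1$. For almost every small $a$, the map $u=U(\cdot+a)|_M$ lies in $W^{s,p}(M;N)$, and $u\circ\Pi$ is admissible with the same type as $U$.

Suppose that $u$ lies in the closure of $\mathcal R(M;N)$, and let $w$ and $S$ be given by the claim. The restriction of $q\circ w$ to a fibre $\mathbb T^{\ell+2}\times\{b\}$ transverse to $S$ satisfies (9). This contradicts Lemma 11. ∎
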